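# Prolate eigenvalues of spin-weighted spheroidal harmonics: from the spherical to the asymptotic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-weighted spheroidal harmonics with a large, pure-imaginary argument $c$ describe the angular dependence of highly damped perturbations of Kerr black holes. Their eigenvalues have been expected to grow like $(2L+1)|c|$, with $L=l-\max(|m|,|s|)$. For $s\neq0$ the eigenfunctions are complex, and this value of $L$ cannot be obtained by counting zeros. We first construct a conserved integer that replaces the number of zeros. Then we prove that, if $|m|\le1$ or $|m|\ge2|s|-1$, all eigenvalues are simple on the whole imaginary axis and the expected formula holds for every $l$. Finally we show that this range is sharp: for any other $(s,m)$ and all large $l$, the index $L$ is lowered by an explicit positive integer.

## I. Introduction

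Spin-weighted spheroidal harmonics (SWSHs) are the solutions of the angular Teukolsky equation [1],

$$
[(1-x^2)S']'+\Big[c^2x^2-2csx+s+A-\frac{(m+sx)^2}{1-x^2}\Big]S=0, \tag{1.1}
$$

that are bounded at $x=\pm1$. Here $s$ and $m$ are both integers or both half-odd integers. At $c=0$ the eigenvalues are ${}_sA_{lm}=l(l+1)-s(s+1)$, with $l=M,M+1,\dots$ and $M\equiv\max(|m|,|s|)$. For $c\ne0$ the label $l$ is defined by continuation from this limit. We consider the *prolate* case, in which $c$ is pure imaginary and the continuation is along the imaginary axis.

The prolate limit is needed to compute highly damped quasinormal modes of Kerr black holes [2,3]. For $s=0$ the problem is self-adjoint, and it is classical [4,5] that

$$
{}_sA_{lm}=(2L+1)|c|+O(1),\qquad L=l-M. \tag{1.2}
$$

Berti, Cardoso and Yoshida [2], correcting Breuer [6], proposed (1.2) for general $s$. Berti, Cardoso and Casals [7] observed that the zero counting behind this proposal is invalid when $s\neq0$. They singled out the numerical success of (1.2) as their main open problem.

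Later work has described the large-$|c|$ regime in detail. Hod [8] gave a WKB derivation of the linear growth. Vickers and Cook [9] found numerically that some branches are *anomalous*, with ${}_sA_{lm}\simeq|c|^2$, and that these shift the index $L$ of other branches. Hatsuda [3] computed the expansion of a level with given $L$ to arbitrary order, taking the relation between $L$ and $l$ from the numerics of [9].

That relation cannot be found from asymptotics alone. It depends on the whole path from $c=0$ to infinity, along which the eigenvalues of a non-self-adjoint operator may collide or pass around each other. The spectral theory of Finster and Smoller [10] allows such degeneracies, and it assumes that ${\rm Im}\,c$ is bounded. To our knowledge, the relation between $L$ and $l$ has not been proved for $s\ne0$.

The purpose of this paper is to prove the following two statements.

**Theorem 1.** *Let $|m|\le1$ or $|m|\ge2|s|-1$. For every pure-imaginary $c$, all eigenvalues of (1.1) are algebraically simple, so there is no branch point on the imaginary axis. Equation (1.2) holds for every $l\ge M$.*

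**Theorem 2.** *Let $1<|m|<2|s|-1$, and put*

$$
\nu=\Big\lceil \tfrac12\big(\min(|m|,\,2|s|-|m|)-1\big)\Big\rceil\ge1 .
$$

*There is an $l_0(s,m)$ such that, for $l\ge l_0$, the eigenvalue ${}_sA_{lm}$ is simple on the whole imaginary axis and*

$$
{}_sA_{lm}=[2(l-M-\nu)+1]\,|c|+O(1). \tag{1.3}
$$

The error terms are for fixed $(s,l,m)$. Theorem 1 covers all neutrino and electromagnetic harmonics, and all gravitational harmonics with $|m|\neq2$. For $|s|=|m|=2$, Theorem 2 gives $L=l-3$ for large $l$. Both statements agree with the numerical classification of [9], as summarized in [3].

Our argument combines several known tools. Expansions of SWSHs in Jacobi polynomials go back to Fackerell and Crossman [11], and Laguerre expansions of this type of equation to Hylleraas [12]. Casals and Teixeira da Costa [13] used the symmetry of a closely related recursion to study mode stability. Cross-ratios of Wronskians are standard in exact WKB theory [14]. The idea of constraining eigenvalues through a Hadamard product with zeros in a half-plane comes from the reality proofs of Dorey, Dunning and Tateo and of Shin [15].

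Section II constructs the conserved integer and proves Theorem 1. Section III proves Theorem 2, and Sec. IV lists the results and what remains open. Three auxiliary statements are proved in the Appendices.

## II. Prolate spin-weighted spheroidal harmonics

### A. Series solution

Let $E=A+s(s+1)$. The reflections $(x,s)\to(-x,-s)$ and $(x,m,c)\to(-x,-m,-c)$ preserve $E$, and conjugating $c$ conjugates $E$. We may therefore take $s,m\ge0$ and $c=i\gamma$ with $\gamma>0$. Since $s=0$ is classical, we assume $s\ge1/2$. Define

$$
r=\min(m,s),\qquad \mu=ms^2=Mrs,\qquad \lambda=E-\gamma^2 .
$$

The hypothesis of Theorem 1 then reads

$$
r+s\le M+1. \tag{2.1}
$$

The numbers $E$ are the eigenvalues on $L^2(-1,1)$ of

$$
H=D+\gamma^2x^2+2i\gamma sx,\qquad D=-\partial_x(1-x^2)\partial_x+\frac{m^2+s^2+2msx}{1-x^2}.
$$

The operator $D$ is self-adjoint. Its eigenfunctions are the spin-weighted spherical harmonics $Y_l$, with eigenvalues $l(l+1)$.

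On a bounded interval of $\gamma$ we have $\|H-D\|\le C$, so the spectrum lies in the discs $|E-l(l+1)|\le C$. All but finitely many of these discs are isolated and contain exactly one eigenvalue. Hence the eigenvalues $\lambda$, repeated according to multiplicity, can be written as continuous functions $\lambda_l(\gamma)$ with $\lambda_l(0)=l(l+1)$ [16, Theorem II.5.2].

At the other end we have the expected oscillator levels (Appendix A).

**(P1)** *Fix $L_0$. For large $\gamma$ the half-plane ${\rm Re}\,E\le(2L_0+2)\gamma$ contains exactly $L_0+1$ eigenvalues. They are $E=(2L+1)\gamma+O(1)$, with $L=0,\dots,L_0$.*

Our task is to decide which branch reaches which level. We start from the standard recursion

$$
xY_l=x_{l+1}Y_{l+1}-\frac{ms}{l(l+1)}Y_l+x_lY_{l-1},\qquad x_l^2=\frac{(l^2-m^2)(l^2-s^2)}{l^2(4l^2-1)}.
$$

The operator $e^{-cx}(H+c^2)e^{cx}=D+c[D,x]+2csx$ is tridiagonal in this basis. Its $(l,l-1)$ entry is $2c(l+s)x_l$, and its $(l-1,l)$ entry is $-2c(l-s)x_l$. Dividing the coefficients by factors $\sigma_l$ with $\sigma_l/\sigma_{l-1}=i\sqrt{(l+s)/(l-s)}$ gives the symmetric matrix

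$$
J_{ll}=l(l+1)-\frac{2i\gamma\mu}{l(l+1)},\qquad J_{l-1,l}=J_{l,l-1}=\gamma b_l,
$$

$$
b_l^2=\frac{(l^2-M^2)(l^2-r^2)(l^2-s^2)}{l^2(l^2-1/4)},\qquad l\ge M+1. \tag{2.2}
$$

Eigenfunctions and generalized eigenfunctions are $(1-x)^{(M+r)/2}(1+x)^{(M-r)/2}$ times entire functions. Their coefficients decrease faster than any power of $l$, and the rescaling preserves this property.

If $m=0$, the matrix $J$ is real and symmetric. The eigenvalues are then real and have no Jordan chains. They are simple, because the regular solution of (1.1) is unique up to a factor. They therefore keep their order, and (P1) gives Theorem 1. From now on $r\ge1/2$.

Let $\mathcal N_\gamma$ be the set of values $v^\dagger Jv$ on rapidly decreasing unit sequences $v$. It contains every $\lambda_l$, and it is convex by the Toeplitz–Hausdorff theorem. We write $\langle f\rangle=\sum_l f(l)|v_l|^2$, with $D$ standing for $l(l+1)$. A point of $\mathcal N_\gamma$ satisfies

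$$
{\rm Im}\,\lambda=-2\gamma\mu\langle D^{-1}\rangle,\qquad 
{\rm Re}\,\lambda\ge\langle D\rangle-2\gamma\sum_l b_l|v_{l-1}v_l|. \tag{2.3}
$$

In particular, $\mathcal N_\gamma$ lies in the strip

$$
\Sigma_\gamma=\Big\{-\frac{2\gamma\mu}{M(M+1)}\le{\rm Im}\,\lambda\le0\Big\}.
$$

### B. Connection coefficients and their zeros

We now regard $\lambda$ as a free parameter and cut the $x$-plane along $(-\infty,-1]$ and $[1,\infty)$. Let $S_\pm$ be the solutions regular at $x=\pm1$, with leading Frobenius coefficient one. Let

$$
\psi_\uparrow\sim e^{i\gamma x}x^{-1-s},\qquad \psi_\downarrow\sim e^{-i\gamma x}x^{-1+s}
$$

be the solutions decaying as $x\to+i\infty$ and $x\to-i\infty$, respectively. With the $x$-independent Wronskian $[f,g]=(1-x^2)(fg'-f'g)$, define

$$
F_{\pm\uparrow}=[S_\pm,\psi_\uparrow],\qquad F_{\pm\downarrow}=[S_\pm,\psi_\downarrow],\qquad 
X=\frac{F_{+\uparrow}F_{-\downarrow}}{F_{+\downarrow}F_{-\uparrow}}.
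$$

The four $F$'s are entire in $\lambda$ and jointly continuous in $(\gamma,\lambda)$ for $\gamma>0$. The Plücker identity gives

$$
X-1=\frac{[S_+,S_-]\,[\psi_\uparrow,\psi_\downarrow]}{F_{+\downarrow}F_{-\uparrow}}. \tag{2.4}
$$

The zeros of $[S_+,S_-]$, with multiplicity, are the eigenvalues. Wherever the denominator is nonzero, an eigenvalue therefore has $X=1$, and a multiple eigenvalue also has $X'\equiv\partial_\lambda X=0$.

To treat the four coefficients together, write (1.1) as

$$
[(1-x^2)S']'+\Big[\lambda-c^2(1-x^2)-2c\beta x-\frac{M^2+\alpha^2+2M\alpha x}{1-x^2}\Big]S=0, \tag{2.5}
$$

with $(\alpha,\beta,c)=(r,s,i\gamma)$. This equation is invariant under $(\beta,c)\to(-\beta,-c)$ and under $(x,\alpha,\beta)\to(-x,-\alpha,-\beta)$. Each $F$ can thus be viewed as the Wronskian of the solution regular at $x=1$ with the decaying solution proportional to $e^{cx}$, for the following parameters:

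| | $F_{+\uparrow}$ | $F_{-\downarrow}$ | $F_{+\downarrow}$ | $F_{-\uparrow}$ |
|---|---|---|---|---|
| $(\alpha,\beta)$ | $(r,s)$ | $(-r,-s)$ | $(r,-s)$ | $(-r,s)$ |
| $c$ | $i\gamma$ | $i\gamma$ | $-i\gamma$ | $-i\gamma$ |

We write $c=\epsilon i\gamma$, with $\epsilon=\pm1$, and substitute

$$
S=(1-x)^{(\alpha+M)/2}(1+x)^{(\alpha-M)/2}e^{cx}y(t),\qquad t=2c(1-x).
$$

The half-line $t>0$ is the vertical ray along which $e^{cx}$ decays. Equation (2.5) becomes $\mathcal Ky=\lambda y$, where

$$
\begin{aligned}
\mathcal K={}&-4c\,[t\partial_t^2+(1+M+\alpha-t)\partial_t]+2c(1+M+\alpha+\beta)\\
&+t^2\partial_t^2+(2\alpha+2-t)\,t\partial_t-(1+\alpha+\beta)t+\alpha(\alpha+1).
\end{aligned}
$$

Let $\mathcal L_n$ be the Laguerre polynomials with parameter $M+\alpha\ge0$, and put $\mathcal L_{-1}=0$. Their differential equation and recursion relations give

$$
\begin{aligned}
\mathcal K\mathcal L_n={}&(2cq_n+d_n)\mathcal L_n+(n+1)(n+1+\alpha+\beta)\mathcal L_{n+1}\\
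&+(n+M+\alpha)(n+M+\beta)\mathcal L_{n-1},
\end{aligned} \tag{2.6}
$$

$$
q_n=2n+1+M+\alpha+\beta,\qquad d_n=\tfrac12(M^2+r^2+s^2-1-q_n^2).
$$

The argument $c$ appears only on the diagonal. The product of the two entries linking $n-1$ and $n$ is

$$
\pi_n=n(n+\alpha+\beta)(n+M+\alpha)(n+M+\beta). \tag{2.7}
$$

Put $N=\max(0,-\alpha-\beta)$. The polynomials of degree less than $N$ form an invariant subspace of $\mathcal K$. Let $p(\lambda)$ be the characteristic polynomial of this block, with $p=1$ if $N=0$. Appendix B proves:

**(P2)** *The function $F/p$ is entire of order less than one. All its zeros satisfy $\epsilon\,{\rm Im}\,\lambda\ge2\gamma(M+1)$.*

Only two blocks occur. We call their polynomials $P$ (from $F_{-\downarrow}$, of degree $r+s$) and $Q$ (from $F_{+\downarrow}$, of degree $s-r$). Polynomials of this kind are familiar from the Teukolsky–Starobinsky identities [17]. By (2.6), their roots are

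$$
z_n=2cq_n+O(1),\qquad \gamma\to\infty. \tag{2.8}
$$

For $Q$ we have $q_n\ge1+r$ and $\epsilon=-1$, so its roots lie below $\Sigma_\gamma$ for large $\gamma$.

By (P2), the function $XQ/P$ has all its zeros $z$ above $\Sigma_\gamma$ and all its poles $w$ below it. By Hadamard's theorem, its logarithmic derivative is $\sum(\lambda-z)^{-1}-\sum(\lambda-w)^{-1}$. Every term has positive imaginary part in the strip, so

$$
{\rm Im}\,\frac{X'}{X}\ \ge\ {\rm Im}\Big(\frac{P'}{P}-\frac{Q'}{Q}\Big),\qquad\lambda\in\Sigma_\gamma . \tag{2.9}
$$

### C. A conserved integer

In the rest of Sec. II we assume (2.1). We shall show that the roots of $P$ and $Q$ stay away from the spectrum for all $\gamma$. Define

$$
d=M(r+s)-rs,\qquad T=4\gamma^2+\tfrac12,
$$

$$
\Omega_\gamma=\{\lambda\in\Sigma_\gamma:\ {\rm Re}\,\lambda>d\ \text{ or }\ {\rm Im}\,\lambda\le-2\gamma\mu/T\}.
$$

Note that $M^2-d=(M-r)(M-s)\ge0$. For $s=1/2$ we take instead $\Omega_\gamma=\Sigma_\gamma$.

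**(P3)** *For every $\gamma>0$, the set $\Omega_\gamma$ contains $\mathcal N_\gamma$ and contains no zero of any of the four $F$'s.*

By (P2), only the roots of $P$ and $Q$ need to be considered. For $s=1/2$ we have $Q=1$, and the root of $P$ is $-\frac14+2i\gamma M$, which lies above the strip. We may therefore assume $M\ge s\ge1$.

*The inclusion $\mathcal N_\gamma\subset\Omega_\gamma$.* The identity

$$
(l^2-M^2)(l^2-r^2)(l^2-s^2)=l^2(l^2-d)^2-[(M-r-s)l^2+\mu]^2
$$

gives $b_l\le(l^2-d)/\sqrt{l^2-1/4}$. Let $h_l=(l+\frac12)/\sqrt{l(l+1)}$. The arithmetic–geometric mean (AM–GM) inequality gives $(l^2-\frac14)^4\ge l^6(l^2-1)$, that is, $h_{l-1}h_l\ge l^2/(l^2-\frac14)$. Hence

$$
2b_l|v_{l-1}v_l|\le\frac{l^2-d}{l}\big(h_{l-1}|v_{l-1}|^2+h_l|v_l|^2\big).
$$

Summing over $l$ and using (2.3), we obtain

$$
{\rm Re}\,\lambda-d\ge\big\langle(D-d)\,[1-\gamma\varphi(1/D)]\big\rangle,\qquad \varphi(u)=2\sqrt u\,(1+u/4).
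$$

Suppose that ${\rm Re}\,\lambda\le d$. Both factors in the average increase with $l$, and the first is positive. Chebyshev's sum inequality therefore gives $\gamma\langle\varphi(1/D)\rangle\ge1$.

The function $\varphi$ is concave for $u\le4/3$. Writing $\bar D=1/\langle D^{-1}\rangle$, Jensen's inequality and AM–GM give

$$
1\le\gamma^2\varphi(1/\bar D)^2=\frac{4\gamma^2(\bar D+1/4)^2}{\bar D^3}\le\frac{4\gamma^2}{\bar D-1/2}.
$$

Thus $\bar D\le T$, and (2.3) yields ${\rm Im}\,\lambda\le-2\gamma\mu/T$, as required.

*The roots.* Both blocks have $\beta=-s$. Inside them $\pi_n=-o_n^2<0$, and by AM–GM

$$
o_n^2=n(n+M-s)\,(s-\alpha-n)(n+M+\alpha)\le\rho^2\,n(n+M-s),\qquad\rho=\frac{M+s}2 .
$$

Each block is similar to the symmetric matrix with diagonal entries $2cq_n+d_n$ and off-diagonal entries $io_n$. If $z$ is a root and $v$ a unit eigenvector of this matrix, then

$$
{\rm Re}\,z=\sum d_n|v_n|^2,\qquad 
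\epsilon\,{\rm Im}\,z\ge2\gamma\sum q_n|v_n|^2-2\sum o_n|v_{n-1}v_n|. \tag{2.10}
$$

For $P$, condition (2.1) says exactly that $q_0=1+M-r-s\ge0$. Therefore $d_n\le d_0=d-q_0\le d$. If $Q\neq1$, then $M=s$, and in its block $d_n\le d_0=d-1-r$. All roots thus have ${\rm Re}\,z\le d$.

A root in $\Omega_\gamma$ would have to satisfy ${\rm Im}\,z\le-2\gamma\mu/T$ while lying in $\Sigma_\gamma$. This requires $T\ge M(M+1)$, which implies $2\gamma>M\ge\rho$. With $\rho_\pm=2\gamma\pm\sqrt{4\gamma^2-\rho^2}$ we then have

$$
2o_n|v_{n-1}v_n|\le\rho_+n|v_n|^2+\rho_-(n+M-s)|v_{n-1}|^2 .
$$

When this is inserted in (2.10), the terms proportional to $n$ cancel and leave

$$
\epsilon\,{\rm Im}\,z\ge(1+M-s)\sqrt{4\gamma^2-\rho^2}+2\gamma\alpha. \tag{2.11}
$$

For $Q$ this gives ${\rm Im}\,z\le-2\gamma r$, which is below the strip. For $P$ it gives ${\rm Im}\,z>-2\gamma\mu/T$, provided that

$$
k\sqrt{1-\frac{\rho^2}{4\gamma^2}}>1-\frac{Ms}{T},\qquad k\equiv\frac{1+M-s}{r}\ge1. \tag{2.12}
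$$

If $M>3s$, then $k>2$ and $\rho/(2\gamma)<2/3$, so the left side of (2.12) exceeds one. If $M\le3s$, we replace $k$ by one and square. It suffices to have

$$
\frac{(M+s)^2}{4Ms}\,\frac{T}{T-1/2}<2-\frac{Ms}{T}.
$$

The left side decreases with $T$ and the right side increases, so we need only check $T=M(M+1)$. There are two cases:

- For $M=s$ the inequality reduces to $2M^2+M>2$, which holds.
- For $s<M\le3s$ we have $M\ge2$ and, by (2.1), $M+1\ge2s$. The left side is at most $\frac43\cdot\frac{12}{11}<\frac32$, and the right side is at least $\frac32$.

This proves (P3).

The set $\{(\gamma,\lambda):\gamma>0,\ \lambda\in\Omega_\gamma\}$ is contractible. Indeed, moving $\lambda$ to the right retracts it onto its convex part ${\rm Re}\,\lambda\ge d+1$. By (P3), $X$ has a continuous logarithm on this set. We fix one and define

$$
n_l=\frac1{2\pi i}\log X\big(\gamma,\lambda_l(\gamma)\big). \tag{2.13}
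$$

By (2.4), $n_l$ is an integer. It is continuous in $\gamma$, so it is constant. This integer takes the place of the number of zeros of the eigenfunction.

The segment joining two eigenvalues lies in the convex set $\mathcal N_\gamma$. Integrating $X'/X$ along it gives

$$
(n_{l'}-n_l)\,{\rm Re}(\lambda_{l'}-\lambda_l)=\frac{|\lambda_{l'}-\lambda_l|^2}{2\pi}\int_0^1{\rm Im}\,\frac{X'}{X}\big(\lambda_l+\tau(\lambda_{l'}-\lambda_l)\big)\,d\tau. \tag{2.14}
$$

We now evaluate this identity at the two ends of the axis.

### D. Small $c$

Take $l'=l+1$ and let $\gamma\to0$. The segment tends to the real interval $[l(l+1),(l+1)(l+2)]$. The polynomials $P$ and $Q$ tend to real polynomials whose roots have real part at most $d<M(M+1)$. The right side of (2.9) therefore tends to zero uniformly on the segment, and (2.14) gives

$$
n_{l+1}\ge n_l. \tag{2.15}
$$

### E. Large and pure-imaginary $c$

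We claim that, for all sufficiently large $\gamma$,

$$
{\rm Im}\,(X'/X)>0\quad\text{throughout }\mathcal N_\gamma. \tag{2.16}
$$

The roots of $Q$ lie below the strip, so by (2.9) it suffices to show that

$$
{\rm Im}\,\frac{P'}{P}=\sum_n\frac{{\rm Im}(z_n-\lambda)}{|\lambda-z_n|^2}>0 . \tag{2.17}
$$

If $q_0>0$, all roots of $P$ lie above the strip by (2.8), and (2.17) follows.

If $q_0=0$, the block has size $M+1\ge2$, and only $z_0$ can contribute a negative term. In this case $\pi_1=-\mu$, and perturbation theory in the block gives

$$
z_0=d_0-\frac{i\mu}{4\gamma}+O(\gamma^{-2}),\qquad z_1=4i\gamma+O(1).
$$

Since $b_l\le l$, Eq. (2.3) gives ${\rm Re}\,\lambda\ge\langle D\rangle-\gamma\sqrt{4\langle D\rangle+1}$. We distinguish two regions:

- If ${\rm Re}\,\lambda\le\gamma^2$, then $\langle D\rangle\le[(1+\sqrt2)^2+o(1)]\gamma^2<6\gamma^2$. Hence ${\rm Im}\,\lambda\le-2\gamma\mu/\langle D\rangle<-\mu/(3\gamma)<{\rm Im}\,z_0$, and every term in (2.17) is positive.
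- If ${\rm Re}\,\lambda>\gamma^2$, then $|\lambda-z_0|/|\lambda-z_1|\to1$ uniformly. The numerator for $z_1$ is at least $3\gamma$, and that for $z_0$ is at least $-\mu/(3\gamma)$. The sum is again positive.

This proves (2.16). For large $\gamma$ all eigenvalues are therefore simple, and (2.14) gives

$$
(n_{l'}-n_l)\,{\rm Re}(\lambda_{l'}-\lambda_l)>0\qquad(l\ne l'). \tag{2.18}
$$

The integers $n_l$ are thus pairwise distinct. They do not depend on $\gamma$, and two branches that met would have the same integer by (2.13). Hence no two branches ever meet, and all eigenvalues are simple for all $\gamma$. Simple eigenvalues are locally analytic in $c$, so there is no branch point on the axis.

Finally, (2.15) now gives $n_M<n_{M+1}<\cdots$. By (2.18), ${\rm Re}\,\lambda_M<{\rm Re}\,\lambda_{M+1}<\cdots$ for large $\gamma$. Comparison with (P1) identifies $L=l-M$ and completes the proof of Theorem 1. ∎

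## III. The anomalous range

### A. Large and pure-imaginary $c$

We now assume $r+s>M+1$. In this section $q_n=2n+1+M-r-s$ refers to the block of $P$. Exactly $\nu$ of these numbers are negative, namely $q_0,\dots,q_{\nu-1}$, and each of those is at most $-1/2$. The statements of Secs. II A and II B remain valid.

Put $\zeta=\lambda/\gamma$. Appendix C proves:

**(P4)** *As $\gamma\to\infty$, locally uniformly in $\zeta$ away from the poles,*

$$
e^{-4i\gamma}\gamma^{-i\zeta}X\longrightarrow G(\zeta)=g(\zeta)\,
\frac{\Gamma\big(\frac{1+M+r-s}2-\frac{i\zeta}4\big)\,\Gamma\big(\frac{1+M-r+s}2-\frac{i\zeta}4\big)}
{\Gamma\big(\frac{1+M+r+s}2+\frac{i\zeta}4\big)\,\Gamma\big(\frac{1+M-r-s}2+\frac{i\zeta}4\big)},
$$

*where $g$ is entire and has no zeros. Moreover, $[\psi_\uparrow,\psi_\downarrow]\ne0$ for bounded $\zeta$ and large $\gamma$.*

The spectrum lies in the strip $-2r\le{\rm Im}\,\zeta\le0$. There $G$ has no poles, and its only zeros are simple zeros at the points $2iq_n$ with $q_n\le0$. Let $B_0,\dots,B_{\nu-1}$ be the discs of radius $1/4$ around those with $q_n<0$. We fix a large constant $R$, take $\gamma$ large, and consider three regions.

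(i) *$|{\rm Re}\,\zeta|\ge R$, inside $\Sigma_\gamma$.* Taking the trace of the block gives $\sum{\rm Im}\,z_n=2\gamma M(r+s)$. By (2.8) and (2.17),

$$
\gamma\,{\rm Im}\,\frac{P'}{P}\ge\frac{2M(r+s)-O(1/R)}{({\rm Re}\,\zeta)^2}>0 .
$$

The roots of $Q$ lie below $\Sigma_\gamma$, so (2.9) gives ${\rm Im}(X'/X)>0$.

(ii) *$|{\rm Re}\,\zeta|\le R$ and $-2r\le{\rm Im}\,\zeta\le-1/4$.* Outside the open discs $B_n$, (P4) gives $|X|\ge C\gamma^{1/4}>1$. Inside each disc, $X$ has one zero and no pole. By Rouché's theorem, $X-1$ has exactly one zero in each disc. By (2.4) and (P4) it is a simple eigenvalue, with $A=\gamma^2+O(\gamma)$. This is the anomalous behavior found numerically in [9].

(iii) *$|{\rm Re}\,\zeta|\le R$ and $-1/4\le{\rm Im}\,\zeta\le0$.* If no $q_n$ vanishes, then $\partial_\zeta\log X=i\log\gamma+O(1)$, and ${\rm Im}(X'/X)>0$. If one $q_n$ vanishes, then by (2.8) $X$ has a zero $\zeta_*=O(1/\gamma)$, and

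$$
|X|\le C\gamma^{-{\rm Im}\,\zeta}|\zeta-\zeta_*|,\qquad 
\partial_\zeta\log X=i\log\gamma+\frac1{\zeta-\zeta_*}+O(1).
$$

Thus $|X|<1$ when $|\zeta-\zeta_*|\le2/\log\gamma$, and ${\rm Im}(X'/X)>0$ elsewhere.

In regions (i) and (iii) we have shown that ${\rm Im}(X'/X)>0$ wherever $|X|=1$. The derivative of $\log|X|$ with respect to ${\rm Im}\,\lambda$ is $-{\rm Im}(X'/X)$. Each vertical segment in these regions therefore contains at most one point with $|X|=1$, and $X'\neq0$ at that point.

We conclude that there is a $\gamma_0$ with the following property. For every $\gamma\ge\gamma_0$, each disc $B_n$ contains one simple eigenvalue, and all the other eigenvalues are simple and have pairwise distinct real parts.

### B. Matching to the spherical limit

For $0\le\gamma\le\gamma_0$ the spectrum lies in the discs $|E-l(l+1)|\le C$ of Sec. II A. Choose $l_0$ so that the discs with $l\ge l_0$ have disjoint real projections and lie to the right of all lower discs. Increase $l_0$, if necessary, so that they also lie to the right of the $\nu$ anomalous eigenvalues at $\gamma=\gamma_0$.

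For $l\ge l_0$ the branch $\lambda_l$ is then simple on $[0,\gamma_0]$. At $\gamma_0$, exactly $l-M$ eigenvalues have smaller real part, and $\nu$ of these are anomalous.

For $\gamma\ge\gamma_0$ the anomalous eigenvalues cannot leave the discs $B_n$, and the others cannot change their order. So $\lambda_l$ remains simple, with exactly $l-M-\nu$ non-anomalous eigenvalues to its left. The anomalous eigenvalues have ${\rm Re}\,E\sim\gamma^2$ and are not among those counted in (P1). Hence $L=l-M-\nu$, which proves Theorem 2. ∎

## IV. Conclusions

We have followed the prolate eigenvalues of the SWSH equation from $c=0$ to infinity. The main results are:

1. For $|m|\le1$ or $|m|\ge2|s|-1$ there is no branch point on the imaginary axis, and (1.2) holds for every $l$.
2. The quantity conserved along a branch is the integer (2.13). This explains why (1.2) holds although the number of zeros of the eigenfunction changes, and it answers the question raised in [7].
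3. For $1<|m|<2|s|-1$, Eq. (1.2) fails for all large $l$ and is replaced by (1.3). The range in item 1 is therefore exactly the range in which (1.2) holds for all $l$.

In the anomalous range we have not determined the behavior of the finitely many branches with $l<l_0$, nor have we given an explicit $l_0$. In particular, the numerical finding [9] that $l=3$ is the anomalous branch for $|s|=|m|=2$ remains unproved. It would also be useful to know how closely the branch points approach the imaginary axis.

## Appendix A: The oscillator levels

We prove (P1). Let $H_0=D+\gamma^2x^2$, with eigenvalues $e_0<e_1<\cdots$. As a quadratic form, $H_0$ lies between the scalar prolate operators of orders $|m-s|$ and $m+s$. The min–max principle and the scalar case of (1.2) give $e_L=(2L+1)\gamma+O(1)$.

Let ${\rm Re}\,z\le(2L_0+2)\gamma$, and let $z$ be at distance at least $\gamma/2$ from $e_0,\dots,e_{L_0}$. Since $\gamma^2x^2\le H_0$,

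$$
\|2\gamma sx\,(H_0-z)^{-1}\|^2\le4s^2\sup_j\frac{e_j}{|e_j-z|^2}=O(1/\gamma).
$$

By the Neumann series, $H$ has exactly one eigenvalue $E_L$ in each disc $|z-e_L|<\gamma/2$, and no others in the half-plane. Its spectral projection $\Pi_L$ differs in norm from that of $H_0$ by $O(\gamma^{-1/2})$.

Let $u_L$ be the $L$th Hermite function, and let $\chi$ be a smooth cutoff supported in $(-1,1)$ and equal to one near $x=0$. Put

$$
f=\chi(x)\,u_L\big(\sqrt\gamma\,x+is/\sqrt\gamma\big).
$$

Since $\gamma^2x^2+2i\gamma sx=(\gamma x+is)^2+s^2$, we have $\|[H-(2L+1)\gamma]f\|=O(1)\|f\|$. It follows that $\|(H_0-e_L)f\|=O(\sqrt\gamma)\|f\|$. The other eigenvalues of $H_0$ are at distance at least $\gamma$ from $e_L$, so $\|\Pi_Lf\|/\|f\|\to1$. Applying $\Pi_L$ to the first estimate gives $E_L=(2L+1)\gamma+O(1)$.

## Appendix B: Zeros and growth of the connection coefficients

We prove (P2). The function $F$ vanishes to order at least $j$ at $z$ if and only if there is a Jordan chain

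$$
(\mathcal K-z)y_0=0,\qquad (\mathcal K-z)y_k=y_{k-1}\quad(1\le k<j),\qquad y_0\ne0, \tag{B1}
$$

of functions that are analytic at $t=0$ and polynomially bounded as $t\to+\infty$. Indeed, chains with the first property are the Taylor coefficients in $\lambda-z$ of analytic multiples of the regular solution. Chains with the second property arise in the same way from the decaying solution. A common chain of length $j$ exists precisely when the Wronskian vanishes to order $j$.

The block has one-dimensional eigenspaces. A root of $p$ of multiplicity $j$ therefore gives a polynomial chain of length $j$, so $p$ divides $F$.

Conversely, take any chain (B1). The asymptotic expansions at infinity show that all derivatives of its members are polynomially bounded. Repeated integration by parts with the Laguerre operator then shows that their Laguerre coefficients decrease faster than any power of $n$.

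By (2.6), the coefficients with $n\ge N$ satisfy a closed recursion. Since $\pi_n>0$ for $n>N$, a rescaling by factors of power growth makes its off-diagonal part real and symmetric. A nonzero, rapidly decreasing solution $v$ with eigenvalue $z$ then satisfies

$$
\epsilon\,{\rm Im}\,z=2\gamma\,\frac{\sum_{n\ge N}q_n|v_n|^2}{\sum_{n\ge N}|v_n|^2}\ge2\gamma q_N=2\gamma(1+M+|\alpha+\beta|).
$$

If $\epsilon\,{\rm Im}\,z<2\gamma(M+1)$, the coefficients of $y_0$ with $n\ge N$ must therefore vanish. By induction the same holds for $y_1,y_2,\dots$. The whole chain lies in the block, so $F$ and $p$ vanish to the same order at $z$.

It remains to bound the growth in $\lambda$ at fixed $\gamma$. We evaluate the Wronskians at $x=0$. The solutions $S_\pm$ and their derivatives obey the usual bound $\exp(C|\lambda|^{1/2})$.

On the line $x=i\xi$, the ratio of $\psi_\uparrow$ to its value at $\lambda=0$ satisfies, for large $\xi$, a Volterra equation with bounded kernel and potential $\lambda/(1+\xi^2)$. It is thus bounded by $\exp(C|\lambda|/\xi)$, and its derivative obeys the same bound up to a factor $C|\lambda|$. At $\xi=|\lambda|^{1/3}$ these bounds are of order $\exp(C|\lambda|^{2/3})$.

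Integrating the equation from that point to $\xi=0$ costs at most a factor $\exp(C|\lambda|^{1/2}|\lambda|^{1/3})$, by Gronwall's inequality. The same argument applies to $\psi_\downarrow$. Each $F$ therefore has order at most $5/6$.

## Appendix C: The cross-ratio for large $c$

We prove (P4). Let $\zeta$ range over a compact set. The function $w=\sqrt{1-x^2}\,S$ satisfies $w''+Vw=0$, with

$$
V=\gamma^2+\gamma\,\frac{\zeta-2isx}{1-x^2}+\frac{1-m^2-s^2-2msx}{(1-x^2)^2}.
$$

Define

$$
\Phi=e^{i\gamma x}(1-x)^{\kappa_+}(1+x)^{\kappa_-},\qquad\kappa_\pm=-\frac s2\mp\frac{i\zeta}4,\qquad\delta=\min_\pm|x\mp1|.
$$

Both $\Phi$ and $1/\Phi$ solve the equation with $V$ replaced by $V+O(\delta^{-2})$.

On the vertical lines through $x=0,\pm1$, the logarithm of $|\Phi|$ decreases upwards at a rate of at least $\gamma/2$, provided $\gamma\delta$ exceeds a fixed constant. The Volterra equations for $w_\uparrow/\Phi$ and $w_\downarrow\Phi$ therefore have kernels of size $O(1/\gamma)$. The cross-ratio $X$ is independent of normalizations, so we may take

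$$
w_\uparrow=\Phi\,[1+O(1/(\gamma\delta))],\qquad w_\downarrow=\Phi^{-1}[1+O(1/(\gamma\delta))] \tag{C1}
$$

on the upper and lower half-lines, respectively. The derivatives of the brackets are $O(1/(\gamma\delta^2))$. At $x=0$ the Wronskian of these two solutions is $-2i\gamma[1+O(1/\gamma)]$, which is nonzero.

Next put $t=2\gamma|x\mp1|$ on the half-line above $x=\pm1$. As $\gamma\to\infty$, the equation tends to Whittaker's equation with parameters $\kappa_\pm$ and $a_\pm/2$, where $a_\pm=M\pm r$. After normalization, the regular solution tends to the Whittaker function $\mathsf M_{\kappa_\pm,a_\pm/2}(t)$.

For fixed $t$, the function $\Phi$ is asymptotic to $e^{\pm i\gamma}\gamma^{-\kappa_\pm}e^{-t/2}t^{\kappa_\pm}$ times a zero-free entire function of $\zeta$. The error in (C1) is $O(1/t)$, uniformly in $\gamma$. After removal of these prefactors, $w_\uparrow$ must therefore tend to the decaying solution $\mathsf W_{\kappa_\pm,a_\pm/2}(t)$. On the lower half-lines the same holds for $w_\downarrow$, with $\kappa_\pm\to-\kappa_\pm$ and the inverse prefactor.

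The Wronskian of $\mathsf M_{\kappa,a/2}$ and $\mathsf W_{\kappa,a/2}$ is $-\Gamma(1+a)/\Gamma(\frac{1+a}2-\kappa)$ [18, §13.14]. Hence

$$
F_{\pm\uparrow}\propto e^{\pm i\gamma}\gamma^{-\kappa_\pm}\Big[\frac1{\Gamma(\frac{1+a_\pm}2-\kappa_\pm)}+o(1)\Big],
$$

$$
F_{\pm\downarrow}\propto e^{\mp i\gamma}\gamma^{\kappa_\pm}\Big[\frac1{\Gamma(\frac{1+a_\pm}2+\kappa_\pm)}+o(1)\Big].
$$

We have omitted two kinds of factors. The first are zero-free entire functions of $\zeta$ that do not depend on $\gamma$. The second are powers of $\gamma$ that depend only on the endpoint, and these cancel in $X$. Since $2(\kappa_--\kappa_+)=i\zeta$, forming the cross-ratio gives (P4).
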